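# The Amer–Brumer theorem for zero-cycles, by counting zeros on a curve

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider two quadratic forms $f$ and $g$ over a field $k$. By a theorem of Amer [A] and Brumer [B], the isotropy of $f+tg$ over $k(t)$ forces $f$ and $g$ to have a nontrivial common zero over $k$. Colliot-Thélène and Levine [CTL] found an analogue for zero-cycles. Given $r+1$ forms of the same degree $d$ in at least $r+2$ variables, they showed that the index of their common zero locus and the index of their generic linear combination have the same prime factors. They proved the same for the system which prescribes generic values for the ratios of the forms.

This note gives a short proof of these results (Theorems 1, 2 and 3, numbered as in [CTL]). It uses only the degree of divisors on a curve and Bézout's theorem for a hypersurface section. For the generic linear combination it also gives the exact value of the index.

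The proof in [CTL], the only earlier one known to me, computes Chow groups of open subsets of $\mathbb P^r\times\mathbb P^n$. It requires lines in general position, a reduction to infinite fields, a separate treatment of common factors, and a deformation to a smooth complete intersection. One idea is kept from it: a closed point of $f+tg=0$ spreads out to a curve, and its degree should be studied modulo $d$. The difference is that we compute on the curve itself. The ambient projective space can then be replaced by any closed subscheme, and the theorems on several forms follow by applying the two-form case repeatedly.

Throughout, $k$ is an arbitrary field and $d\geq 1$ is a fixed integer. A *form* is a homogeneous polynomial of degree $d$ in $x_0,\dots,x_n$, possibly zero. The closed subscheme of $\mathbb P^n$ defined by forms $h_1,\dots,h_m$ is written $V(h_1,\dots,h_m)$. A field as a subscript indicates extension of scalars.

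## 2. The index and its prime factors

**Definition.** Let $X$ be a scheme of finite type over $k$. Its *index* $I(X/k)$ is the gcd of the degrees $[k(P):k]$ of its closed points, with $I(\emptyset/k)=0$. For nonempty $X$, the *reduced index* $I_{\rm red}(X/k)$ is the product of the distinct prime factors of $I(X/k)$. We also set
$$I_d(X/k)=\gcd\bigl(d,\,I(X/k)\bigr).$$

The index divides the degree of every finite extension of $k$ in which $X$ has a point. A zero-cycle of degree 1 exists on $X$ exactly when $I_{\rm red}(X/k)=1$.

We shall work with $I_d$, and return to $I_{\rm red}$ by means of the following lemma. Its first assertion is [CTL, Lemme 2]. We prove it by the standard device of intersecting a cycle with a divisor one component at a time [F, §2.3].

**Lemma.** *Let $h_1,\dots,h_m$ be forms over $k$, with $m\leq n$, and let $X=V(h_1,\dots,h_m)\subset\mathbb P^n_k$. Then $X$ carries an effective zero-cycle of degree $d^m$. Hence $I(X/k)$ divides $d^m$, and $I_{\rm red}(X/k)$ is the product of the distinct prime factors of $I_d(X/k)$.*

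*Proof.* We use Bézout's theorem in the following form [F, §2.5]. If $Z\subset \mathbb P^n_k$ is an integral closed subscheme of positive dimension and the form $h$ does not vanish identically on $Z$, then $h$ cuts out on $Z$ an effective cycle of dimension $\dim Z-1$ and degree $d\deg Z$.

If $h$ does vanish on $Z$, cut instead by $x_i^d$, where $x_i$ is a coordinate not vanishing identically on $Z$. In both cases $Z\cap V(h)$ supports an effective cycle of dimension $\dim Z-1$ and degree $d\deg Z$.

Start from a linear subspace of dimension $m$, and perform this operation with $h_1,\dots,h_m$ in turn, each time on every component of the cycle. The result is an effective zero-cycle of degree $d^m$ on $X$. In particular, every prime factor of $I(X/k)$ divides $d$, which gives the last assertion. ∎

## 3. Two forms

**Theorem 1.** *Let $S\subset\mathbb P^n_k$ be any closed subscheme and let $f,g$ be forms over $k$. Put $K=k(t)$, with $t$ an indeterminate, and*
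$$X=S\cap V(f,g),\qquad W=S_K\cap V(f+tg).$$
*Then $I_d(X/k)=I_d(W/K)$.*

*If $S=\mathbb P^n_k$ and $n\geq2$, then $I_{\rm red}(X/k)=I_{\rm red}(W/K)$. In that case, $X$ has a zero-cycle of degree 1 if and only if $W$ has one.*

*Proof.* A closed point of $X$ with residue field $k'$ gives a point of $W$ in $k'(t)$, and $[k'(t):K]=[k':k]$. So $I_d(W/K)$ divides $I_d(X/k)$.

Conversely, put $e=I_d(X/k)$. Take a closed point of $W$, with residue field $E$ and degree $s=[E:K]$. We must show that $e$ divides $s$.

Let $C$ be the normalization of $\mathbb P^1_k$ in $E$. It is a regular integral projective curve over $k$, and $t:C\to\mathbb P^1_k$ is finite and flat of degree $s$. The divisors of zeros and poles of $t$, written $D_0$ and $D_\infty$, have disjoint supports and both have degree $s$. (All degrees on $C$ are taken over $k$.)

As $C$ is a regular curve and $S$ is projective, the given morphism $\operatorname{Spec}E\to S$ extends to a $k$-morphism $\varphi:C\to S$. Let $\mathcal L=\varphi^*\mathcal O(1)$. The sections $F=\varphi^*f$ and $G=\varphi^*g$ of $\mathcal L^{\otimes d}$ satisfy
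$$F=-tG$$
at the generic point of $C$. If both vanish at a closed point $c$, then $\varphi$ gives a point of $X$ in $k(c)$. Therefore:

$(*)$ *the degree of every common zero of $F$ and $G$ is divisible by $e$.*

If $G=0$, then $F=0$. So $(*)$ applies to all the points of $D_\infty$, and $e$ divides $\deg D_\infty=s$.

If $G\neq0$, then $\operatorname{div}F-\operatorname{div}G=D_0-D_\infty$, so there is a divisor $B$ with
$$\operatorname{div}F=B+D_0,\qquad \operatorname{div}G=B+D_\infty .$$
The left-hand sides are effective, and $D_0$ and $D_\infty$ have no point in common, so $B$ is effective. Thus $F$ and $G$ both vanish on the support of $B$, and $e$ divides $\deg B$ by $(*)$. Taking degrees in the second equality gives
$$s=d\deg\mathcal L-\deg B .$$
Since $e$ also divides $d$, it divides $s$.

This proves that $I_d(X/k)=I_d(W/K)$. For $S=\mathbb P^n_k$ and $n\ge2$, the Lemma applies to both $X$ and $W$ and gives the equality of reduced indices. ∎

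## 4. Several forms, I

The first extension to several forms concerns their ratios.

**Theorem 2.** *Let $f_0,\dots,f_r$ be forms over $k$, with $r\geq1$. Put $K=k(t_1,\dots,t_r)$, with the $t_i$ independent indeterminates, and*
$$X=V(f_0,\dots,f_r)\subset\mathbb P^n_k,\qquad W=V(f_1-t_1f_0,\dots,f_r-t_rf_0)\subset\mathbb P^n_K.$$
*Then $I_d(X/k)=I_d(W/K)$.*

*If $n\geq r+1$, then $I_{\rm red}(X/k)=I_{\rm red}(W/K)$. In that case, $X$ has a zero-cycle of degree 1 if and only if $W$ has one.*

*Proof.* Let $K'=k(t_1,\dots,t_{r-1})$. The case $f=g=0$ of Theorem 1 says that adjoining an indeterminate to the ground field does not change $I_d$. Hence $I_d(X/k)=I_d(X_{K'}/K')$.

Let $S\subset\mathbb P^n_{K'}$ be defined by the forms $f_i-t_if_0$ with $1\leq i\leq r-1$. Then
$$X_{K'}=S\cap V(f_r,f_0),\qquad W=S_K\cap V(f_r-t_rf_0).$$
Theorem 1 over $K'$, with $f=f_r$ and $g=-f_0$, gives $I_d(X_{K'}/K')=I_d(W/K)$. When $n\geq r+1$, the Lemma applies to both $X$ and $W$. ∎

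## 5. Several forms, II

The second extension concerns the generic linear combination.

**Theorem 3.** *Let $f_0,\dots,f_r$ be forms over $k$, and assume $n\geq1$. Put $L=k(w_1,\dots,w_r)$, with the $w_i$ independent indeterminates, and*
$$X=V(f_0,\dots,f_r)\subset\mathbb P^n_k,\qquad Y=V(f_0+w_1f_1+\dots+w_rf_r)\subset\mathbb P^n_L.$$
*Then*
$$I(Y/L)=\gcd\bigl(d,\,I(X/k)\bigr).$$

*If $n\geq r+1$, then $I_{\rm red}(X/k)=I_{\rm red}(Y/L)$. In that case, $X$ has a zero-cycle of degree 1 if and only if $Y$ has one.*

*Proof.* For $0\leq j\leq r$, set
$$L_j=k(w_1,\dots,w_j),\qquad g_j=f_0+w_1f_1+\dots+w_jf_j,$$
$$Y_j=V(g_j,f_{j+1},\dots,f_r)\subset\mathbb P^n_{L_j}.$$
Thus $Y_0=X$ and $Y_r=Y$. For $1\le j\le r$, apply Theorem 1 over $L_{j-1}$, with $S=V(f_{j+1},\dots,f_r)$, $f=g_{j-1}$, $g=f_j$ and $t=w_j$. (For $j=r$, this $S$ is the whole projective space.) We obtain
$$I_d(Y_{j-1}/L_{j-1})=I_d(Y_j/L_j).$$
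Hence $I_d(X/k)=I_d(Y/L)$.

By the Lemma with $m=1$, the index $I(Y/L)$ divides $d$, so it equals $I_d(Y/L)$. This is the formula. When $n\geq r+1$, the Lemma also applies to $X$ and gives the equality of reduced indices. ∎

**Remark.** The two indices themselves can differ. Take $k=\mathbb Q$, $n=d=2$, $f_0=x_1^2-2x_0^2$ and $f_1=x_2^2-3x_0^2$. Then $X=\operatorname{Spec}\mathbb Q(\sqrt2,\sqrt3)$ has index 4, whereas Theorem 3 shows that the conic $f_0+w_1f_1=0$ has index 2.
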